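\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\title{Locally conformally flat static electrovacuum spaces\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study static, purely electric solutions of the Einstein--Maxwell equations whose spatial metric is locally conformally flat and has dimension $n\geq4$. We first prove that the electric potential and the lapse are always functionally dependent. We then classify these solutions locally: they are the Majumdar--Papapetrou, Reissner--Nordstr\"om and Bertotti--Robinson solutions, and flat spacetime. No symmetry, completeness, horizon or asymptotic condition is imposed. This extends to all dimensions the theorem of Gonz\'alez and Vera for $n=3$. Earlier local results in higher dimensions took the functional dependence as a hypothesis.
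\end{abstract}

\section{Introduction and main results}

An \emph{electrovacuum space} $(M^n,g,f,\psi)$ consists of a Riemannian manifold of dimension $n\geq3$, a smooth function $f>0$ called the lapse, and a smooth function $\psi$ called the electric potential, such that
\begin{align}
&\Ric=\frac{\nabla^2f}{f}-\frac{2}{f^2}\,\dd\psi\otimes\dd\psi+\frac{2|\nabla\psi|^2}{(n-1)f^2}\,g,\label{ev1}\\
&\Delta f=C^2\frac{|\nabla\psi|^2}{f},\qquad \operatorname{div}\left(\frac{\nabla\psi}{f}\right)=0,\qquad\text{where } C=\sqrt{\frac{2(n-2)}{n-1}}.\label{ev2}
\end{align}
These are the Einstein--Maxwell equations, with zero cosmological constant, for the metric $-f^2\dd t^2+g$ and the field $\dd\psi\wedge\dd t$.

In the classical charged black hole solutions, $g$ is locally conformally flat. Conformal flatness is also an intermediate step in the uniqueness theorems for static charged black holes \cite{gis,kl}, where it is combined with conditions at infinity and at the horizon. It is natural to ask whether conformal flatness alone characterizes the classical solutions. For $n=3$, Gonz\'alez and Vera \cite{gv} proved that it does. The main part of their proof shows that $\psi$ and $f$ must be functionally dependent.

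For $n\geq4$ this dependence has, to our knowledge, remained unproved, and the available local results assume it in some form. Lemos and Zanchin \cite{lz} studied the solutions in which one potential is a function of the other. Assuming $\psi=\psi(f)$, Andrade, Leandro and Lousa \cite{all} showed that extremal locally conformally flat electrovacuum spaces belong to the Majumdar--Papapetrou class, and they obtained warped product structures in the subextremal case. The recent works of Lousa \cite{lousa1,lousa2}, which allow a cosmological constant, study the case where the electric field is collinear with $\nabla f$. Leandro, Menezes and Novais \cite{lmn} considered the conformally flat solutions for which the equations reduce to ordinary differential equations.

Our first result shows that, for locally conformally flat electrovacuum spaces, this hypothesis is automatically satisfied.

\begin{theorem}\label{thm_dep}
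Let $(M^n,g,f,\psi)$, $n\geq4$, be a locally conformally flat electrovacuum space. Then $\dd f\wedge\dd\psi=0$ on $M$.
\end{theorem}

This leads to a complete local classification. Below, $g_k$ denotes an $(n-1)$-dimensional metric of constant curvature $k$.

\begin{theorem}\label{thm_class}
Let $(M^n,g,f,\psi)$, $n\geq4$, be a locally conformally flat electrovacuum space, and let $p$ be a regular point of $f$. After multiplying $(f,\psi)$ by a positive constant and adding a constant to $\psi$, one of the following holds near $p$:
\begin{enumerate}
\item\label{it_mp} $g=f^{-2/(n-2)}g_{\mathbb R^n}$, the function $1/f$ is harmonic for $g_{\mathbb R^n}$, and $C\psi=\pm f$.
\item\label{it_rn} There are constants $k\in\{-1,0,1\}$ and $\mu,Q\in\mathbb R$ such that
\[
g=\frac{\dd r^2}{f^2}+r^2g_k,\qquad f^2=k-\frac{2\mu}{r^{n-2}}+\frac{Q^2}{r^{2(n-2)}},\qquad C\psi=\frac{Q}{r^{n-2}}.
\]
\item\label{it_br} There are constants $k\in\{0,1\}$ and $r_0>0$ such that $f=f(s)$ and
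\[
g=\dd s^2+r_0^2g_k,\qquad f''=\frac{k(n-2)^2}{r_0^2}f,\qquad C\psi=\pm\frac{kr_0}{n-2}f'.
\]
\end{enumerate}
\end{theorem}

All of these are well-known solutions. Item \ref{it_mp} is the Majumdar--Papapetrou class. Item \ref{it_rn} is the Reissner--Nordstr\"om family with its planar and hyperbolic versions. Item \ref{it_br} is the Bertotti--Robinson solution if $k=1$, and flat spacetime if $k=0$. On an open set where $f$ is constant, \eqref{ev1} and \eqref{ev2} show that $\dd\psi=0$ and that $g$ is flat.

We also obtain a characterization of the Majumdar--Papapetrou class by one scalar condition. It was proved in \cite{gv} for $n=3$. For the case $\psi=\psi(f)$, compare \cite{all}.

\begin{corollary}\label{cor_mp}
Let $(M^n,g,f,\psi)$, $n\geq4$, be a locally conformally flat electrovacuum space. If $\hat g=f^{2/(n-2)}g$ has zero scalar curvature, then $\hat g$ is flat and $1/f$ is harmonic for $\hat g$.
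\end{corollary}

The Ricci tensor of $\hat g$ is the pull-back, by the map $(f,\psi)$, of a two-dimensional Lorentzian metric of constant curvature $-(n-2)/(n-1)$. Theorem \ref{thm_dep} is therefore a special case of the following result.

\begin{theorem}\label{thm_pull}
Let $(M^n,\hat g)$, $n\geq4$, be a locally conformally flat Riemannian manifold. Let $(N^2,\gamma)$ be a pseudo-Riemannian surface of constant curvature $\kappa$, and let $\varphi:M\to N$ be a smooth map with $\Ric_{\hat g}=\varphi^*\gamma$. If $\varphi$ has rank two at some point, then
\begin{equation}\label{exceptional}
\kappa\in\left\{0,\ \ \frac{n-2}{2n-5},\ \ -\frac{n-2}{4(n-1)}\right\}.
\end{equation}
\end{theorem}

The first two values do occur (see Example \ref{ex}). We do not know whether the third one does.

To prove Theorem \ref{thm_pull}, we first use the Codazzi equation for the Schouten tensor to write $\hat g$ as a warped product over a surface. A power $u$ of the warping function then satisfies a linear equation and a nonlinear one. We do not attempt to eliminate between them. In complex null coordinates, the linear equation expresses $u$, up to an explicit factor, as a finite sum of products of functions of one variable. This allows us to replace $u$ by another solution of both equations which has a zero or a pole, and the value of $\kappa$ can be read off there. Finite sums of this kind also play a role, in a different way, in recent work on biharmonic surfaces \cite{chen}. The linear equation is lost when there is a cosmological constant, and we make no claim in that case.

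Section \ref{sec_prelim} collects the background. In Section \ref{sec_warp} we obtain the warped product structure and the equations for $u$. In Section \ref{sec_complex} we study these equations in the complex domain and prove Theorem \ref{thm_pull}. Section \ref{sec_ev} contains the proofs of Theorem \ref{thm_dep}, Theorem \ref{thm_class} and Corollary \ref{cor_mp}.

\section{Preliminaries}\label{sec_prelim}

Throughout the paper $n\geq4$, and we set
\[
m=n-2\geq2,\qquad c=\frac{m+1}{m}.
\]
Thus $cC^2=2$, and the values in \eqref{exceptional} are $0$, $m/(2m-1)$ and $-1/(4c)$. We write $\alpha^2=\alpha\otimes\alpha$ and $2\alpha\beta=\alpha\otimes\beta+\beta\otimes\alpha$ for one-forms. The curvature $K(q)$ of a two-dimensional metric $q$ is half of its scalar curvature. This applies in any signature, and also to holomorphic metrics on complex surfaces.

\subsection{The reduced metric}

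If $\hat g=e^{2\sigma}g$, then (see \cite[Chapter 1]{besse})
\begin{equation}\label{conf}
\Ric_{\hat g}=\Ric_g-m(\nabla^2\sigma-\dd\sigma^2)-(\Delta\sigma+m|\nabla\sigma|^2)g.
\end{equation}
The following reformulation of the field equations is standard.

\begin{lemma}\label{lem_red}
Let $(M^n,g,f,\psi)$ be an electrovacuum space and $\hat g=f^{2/m}g$. Then
\begin{equation}\label{richat}
\Ric_{\hat g}=c\,\frac{\dd f^2-C^2\dd\psi^2}{f^2}.
\end{equation}
As a metric on the half-plane $\{(f,\psi):f>0\}$, the right-hand side has constant curvature $-1/c$.
\end{lemma}

\begin{proof}
With $\sigma=(\log f)/m$, formula \eqref{conf} reads
\[
\Ric_{\hat g}=\Ric_g-\frac{\nabla^2f}{f}+c\,\frac{\dd f^2}{f^2}-\frac{\Delta f}{mf}\,g,
\]
and \eqref{richat} follows from \eqref{ev1} and \eqref{ev2}. With $s=\log f$, the metric on the half-plane becomes $c\,\dd s^2-2e^{-2s}\dd\psi^2$, whose curvature is $-1/c$.
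\end{proof}

\subsection{Conformal flatness and warped products}

On a locally conformally flat manifold with scalar curvature $R$, the Schouten tensor $\Ric-\tau g$, where $\tau=R/(2(n-1))$, is a Codazzi tensor. That is,
\begin{equation}\label{codazzi}
(\nabla_X\Ric)(Y,Z)-(\nabla_Y\Ric)(X,Z)=X(\tau)\langle Y,Z\rangle-Y(\tau)\langle X,Z\rangle.
\end{equation}
We need two further classical facts.

\begin{lemma}[Hiepko \cite{hiepko}]\label{lem_hiepko}
Let $TM=\mathcal H\oplus\mathcal V$ be an orthogonal splitting. Suppose that $\nabla_XY\in\mathcal H$ for all sections $X,Y$ of $\mathcal H$. Suppose also that there is a section $\eta$ of $\mathcal H$ such that $(\nabla_ZV)^{\mathcal H}=\langle Z,V\rangle\eta$ and $(\nabla_V\eta)^{\mathcal H}=0$ for all sections $Z,V$ of $\mathcal V$. Then $M$ is locally a warped product whose base is tangent to $\mathcal H$ and whose fibers are tangent to $\mathcal V$.
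\end{lemma}

\begin{lemma}[see \cite{laf}]\label{lem_prod}
Suppose that a Riemannian product of two connected manifolds is locally conformally flat and has dimension at least four. If one factor is one-dimensional, then the other has constant curvature. If both have dimension at least two, then they have constant curvatures $-k$ and $k$ for some $k\in\mathbb R$.
\end{lemma}

\section{Conformally flat metrics whose Ricci tensor is a pull-back}\label{sec_warp}

The aim of this section is to reduce Theorem \ref{thm_pull} to a statement about one function on a surface of constant curvature.

\subsection{Local warped product structure}

\begin{lemma}\label{lem_warp}
Let $(M^n,\hat g)$ be locally conformally flat. Let $\varphi:M\to(N^d,\gamma)$ be a submersion into a pseudo-Riemannian manifold, with $1\leq d\leq n-2$ and $\Ric_{\hat g}=\varphi^*\gamma$. Then $M$ is locally a warped product $B^d\times_hF^{n-d}$ whose fibers are the level sets of $\varphi$.
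\end{lemma}

\begin{proof}
Let $\mathcal V=\ker\dd\varphi$ and $\mathcal H=\mathcal V^\perp$. Then $\mathcal V$ is also the kernel of $\Ric=\Ric_{\hat g}$. Since $\nabla\dd\varphi$ is symmetric, the left-hand side of \eqref{codazzi} equals
\[
\gamma\big(\dd\varphi(Y),\nabla\dd\varphi(X,Z)\big)-\gamma\big(\dd\varphi(X),\nabla\dd\varphi(Y,Z)\big).
\]
For a section $V$ of $\mathcal V$ we have $\nabla\dd\varphi(V,Z)=-\dd\varphi(\nabla_ZV)$. Hence \eqref{codazzi} with $X=V$ becomes
\begin{equation}\label{keywarp}
\Ric(Y,\nabla_ZV)=Y(\tau)\langle V,Z\rangle-V(\tau)\langle Y,Z\rangle.
\end{equation}
As $\mathcal V$ has rank at least two, we may take for $Y=Z$ a unit vector of $\mathcal V$ orthogonal to $V$. This gives $V(\tau)=0$, so that locally $\tau=\bar\tau\circ\varphi$.

For $Z\in\mathcal H$, equation \eqref{keywarp} now says that $\nabla_ZV\in\mathcal V$. This is equivalent to the first hypothesis of Lemma \ref{lem_hiepko}. For $Z\in\mathcal V$, it says that $(\nabla_ZV)^{\mathcal H}=\langle Z,V\rangle\eta$, where $\eta$ is the horizontal lift of the $\gamma$-gradient of $\bar\tau$. Since $\eta$ is projectable, $[V,\eta]\in\mathcal V$. Thus $\nabla_V\eta=\nabla_\eta V+[V,\eta]\in\mathcal V$, and Lemma \ref{lem_hiepko} applies.
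\end{proof}

\subsection{The equations on the base}

\begin{proposition}\label{prop_base}
Under the hypotheses of Theorem \ref{thm_pull}, suppose that $\varphi$ has rank two at some point. Then there are $k\in\{-1,0,1\}$, a Riemannian surface $(B,g_0)$ of constant curvature $-k$, and a function $u>0$ on $B$ such that
\begin{equation}\label{helm}
\Delta u=m(m-1)k\,u,
\end{equation}
and such that the tensor
\begin{equation}\label{defq}
q=c\,\frac{\dd u^2}{u^2}-\frac{\nabla^2u}{u}-mk\,g_0=\frac1m(\dd\log u)^2-\nabla^2\log u-mk\,g_0
\end{equation}
is nondegenerate and has constant curvature $\kappa$. Here $\nabla$ and $\Delta$ refer to $g_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_warp}, near that point we can write $\hat g=h^2(g_0+g_F)$ on $B^2\times F^m$, with $h$ a function on $B$. By Lemma \ref{lem_prod}, the metrics $g_0$ and $g_F$ have constant curvatures $-k$ and $k$. Rescaling $h$, we may assume that $k\in\{-1,0,1\}$.

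Put $u=h^m$ and apply \eqref{conf} to $g_0+g_F$ with $\sigma=(\log u)/m$. On vectors tangent to $F$ we find
\[
0=\Ric_{\hat g}=\left((m-1)k-\frac{\Delta u}{mu}\right)g_F,
\]
which is \eqref{helm}. On vectors tangent to $B$ we then find $\Ric_{\hat g}=q$. Finally, $\varphi$ induces a local diffeomorphism $B\to N$, and $q$ is the pull-back of $\gamma$ by this map.
\end{proof}

Conversely, the same computation shows that any positive solution of \eqref{helm} gives a locally conformally flat metric $u^{2/m}(g_0+g_F)$ whose Ricci tensor is $q$. We close the section with two instances.

\begin{example}\label{ex}
Let $k=0$, and let $(e^\rho,\theta)$ be polar coordinates in the plane, with $0<\theta<\pi$. The function $u=\theta$ is harmonic and $\nabla^2\theta=-2\,\dd\rho\,\dd\theta$. With $v=\log\theta$ we get $q=c\,\dd v^2+2\,\dd\rho\,\dd v$, which is a flat Lorentzian metric.

Now let $k=1$ and $g_0=y^{-2}(\dd x^2+\dd y^2)$. Since $\nabla^2\log y=-y^{-2}\dd x^2$, the function $u=y^j$ gives
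\begin{equation}\label{power}
q=\frac{j-m}{y^2}\left(\dd x^2+\frac{j+m}{m}\,\dd y^2\right).
\end{equation}
This function solves \eqref{helm} for $j=m$ and for $j=1-m$. In the first case $q=0$. In the second case $q$ is negative definite, with $K(q)=m/(2m-1)$.
\end{example}

\section{The warping function in the complex domain}\label{sec_complex}

The function $u$ of Proposition \ref{prop_base} is real analytic, by \eqref{helm}. It therefore extends holomorphically to a complexification of $B$, on which \eqref{helm} and $K(q)=\kappa$ continue to hold. In this section all functions and metrics are holomorphic, and $q$ is always defined by \eqref{defq}.

\subsection{Separation of variables}

We use null coordinates $(z,w)$ in which
\[
g_0=\dd z\,\dd w\quad\text{if }k=0,\qquad\qquad g_0=-\frac{4k\,\dd z\,\dd w}{(z-w)^2}\quad\text{if }k=\pm1.
\]
For the plane and the upper half-plane, $z$ is the usual complex coordinate and $w$ extends $\bar z$. For the sphere, $z$ is a stereographic coordinate and $w$ extends $-1/\bar z$.

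When $k=\pm1$, the metric $g_0$ is preserved if the same M\"obius transformation is applied to $z$ and $w$. Setting $z=x+iy$ and $w=x-iy$ gives $kg_0=y^{-2}(\dd x^2+\dd y^2)$. In particular, \eqref{power} is valid for both signs of $k$.

Define
\[
\zeta=\begin{cases}1&\text{if }k=0,\\ z-w&\text{if }k=\pm1,\end{cases}\qquad\qquad P=\zeta^{m-1}u.
\]
For $k=\pm1$, equation \eqref{helm} reads $\zeta^2u_{zw}+m(m-1)u=0$. In terms of $P$, it therefore becomes
\begin{equation}\label{epd}
P_{zw}=0\quad\text{if }k=0,\qquad\qquad \zeta P_{zw}+(m-1)(P_z-P_w)=0\quad\text{if }k=\pm1.
\end{equation}
This is an Euler--Poisson--Darboux equation with integer parameter, and the next lemma is classical \cite{darboux}.

\begin{lemma}\label{lem_sep}
Every solution of \eqref{epd} on a bidisc is a finite sum $\sum_iA_i(z)B_i(w)$.
\end{lemma}

\begin{proof}
We have $\partial_z^m\partial_w^mP=0$. This is clear for $k=0$, and for $k=\pm1$ it follows by applying $\partial_z^{m-1}\partial_w^{m-1}$ to \eqref{epd}. Hence each monomial in the Taylor series of $P$ has degree less than $m$ in at least one of the two variables.
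\end{proof}

\subsection{Solutions with a zero, a pole or a product form}

We now examine three special kinds of solutions. The first is the most important one.

\begin{lemma}\label{lem_zero}
Let $u$ solve \eqref{helm} near a point at which $u=0$ and $\zeta u_zu_w\neq0$. Suppose that $\det q\not\equiv0$ and that $K(q)=\kappa$ is constant. Then $\kappa=0$ or $\kappa=-1/(4c)$.
\end{lemma}

\begin{proof}
The curve $u=0$ is smooth and is not null. In holomorphic Fermi coordinates along it,
\[
g_0=\dd r^2+G^2\dd t^2,\qquad G_{rr}=kG,\qquad G=1+b(t)r+O(r^2),\qquad u=a(t)r+O(r^2),
\]
with $a\neq0$. The components of $\nabla^2u$ are
\[
u_{rr},\qquad u_{rt}-\frac{G_r}{G}u_t,\qquad u_{tt}+GG_ru_r-\frac{G_t}{G}u_t.
\]
Therefore
\begin{equation}\label{qexp}
q_{rr}=\frac{c}{r^2}+O(r^{-1}),\qquad q_{rt}=\frac{a'}{mar}+O(1),\qquad q_{tt}=-\frac br+O(1).
\end{equation}
Complete the square:
\[
q=q_{rr}(\dd r+\omega\,\dd t)^2+H\,\dd t^2,\qquad \omega=\frac{q_{rt}}{q_{rr}},\qquad H=q_{tt}-\frac{q_{rt}^2}{q_{rr}}.
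\]
The function $\omega$ is holomorphic and vanishes on $r=0$, while $H=-b/r+O(1)$. Since $H\not\equiv0$, it has a finite order $\nu\geq-1$ along $r=0$. After moving the base point along this curve, we may assume that $r^{-\nu}H$ has no zeros.

\emph{First, assume that $\nu\in\{-1,0\}$.} The vector field $\partial_t-\omega\partial_r$ is tangent to $r=0$. It thus has a first integral $\rho$ which is $r$ times a nonvanishing function. In the coordinates $(\rho,t)$,
\[
q=\rho^{-2}E_1^2\,\dd\rho^2+\rho^\nu E_2^2\,\dd t^2,
\]
where $E_1,E_2$ are holomorphic and nonvanishing, and $E_1^2=c$ on $\rho=0$. The curvature of this diagonal metric is
\[
K(q)=-\frac{\rho^{-\nu/2}}{E_1E_2}\,\rho\partial_\rho\left(\frac{\rho\partial_\rho(\rho^{\nu/2}E_2)}{E_1}\right)-\frac{\rho^{-\nu}}{E_1E_2}\,\partial_t\left(\frac{\partial_tE_1}{E_2}\right).
\]
Since $\partial_tE_1=O(\rho)$, the second term tends to zero as $\rho\to0$. The first term tends to $-\nu^2/(4c)$. This gives the two values in the statement.

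\emph{Now assume that $\nu\geq1$.} We will show that $\det q\equiv0$, contrary to the hypothesis. In this case $b\equiv0$, so $G=1+kr^2/2+\cdots$ depends only on $r$. On $r=0$ we obtain
\[
q_{tt}=c\left(\frac{a'}{a}\right)^2-\frac{a''}{a}-(m+1)k.
\]
Write $a=\beta^{-(m+1)}$. Using \eqref{qexp}, the vanishing of $H$ on $r=0$ becomes
\[
0=\frac{m+2}{m+1}\left(\frac{a'}{a}\right)^2-\frac{a''}{a}-(m+1)k=(m+1)\left(\frac{\beta''}{\beta}-k\right).
\]
Hence $\beta''=k\beta$, and $\delta=(\beta')^2-k\beta^2$ is constant.

We now construct a solution of \eqref{helm} with the same Cauchy data as $u$. Let
\[
\ell=G(r)\beta(t),\qquad \ell_1=\int_0^rG(r')\,\dd r'.
\]
From $G'=k\ell_1$ and $G^2-k\ell_1^2=1$, one checks that $\nabla^2\ell=k\ell g_0$ and $\nabla^2\ell_1=k\ell_1g_0$, and that
\[
|\nabla\ell|^2=k\ell^2+\delta,\qquad |\nabla\ell_1|^2=k\ell_1^2+1,\qquad \langle\nabla\ell,\nabla\ell_1\rangle=k\ell\ell_1.
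\]
Here and below, norms are taken with the complex bilinear form $g_0$. Consequently, $\lambda=\log\ell$ and $\xi=\ell_1/\ell$ satisfy
\begin{gather}
\nabla^2\lambda=kg_0-\dd\lambda^2,\qquad \nabla^2\xi=-2\,\dd\xi\,\dd\lambda,\label{hesslx}\\
|\nabla\lambda|^2=k+\frac{\delta}{\ell^2},\qquad |\nabla\xi|^2=\frac{1+\delta\xi^2}{\ell^2},\qquad \langle\nabla\xi,\nabla\lambda\rangle=-\frac{\delta\xi}{\ell^2}.\nonumber
\end{gather}
For $u_0=\ell^{-m}\chi(\xi)$, these identities give
\[
\Delta u_0-m(m-1)ku_0=\ell^{-m-2}\Big((1+\delta\xi^2)\chi''+2(m+1)\delta\xi\chi'+m(m+1)\delta\chi\Big).
\]
Choose $\chi$ so that the right-hand side vanishes, with $\chi(0)=0$ and $\chi'(0)=1$. On $r=0$ we then have $u_0=0$ and $\partial_ru_0=\beta^{-(m+1)}=a$. The uniqueness part of the Cauchy--Kovalevskaya theorem gives $u=u_0$.

Away from $r=0$, we can thus write $\log u=-m\lambda+v(\xi)$ with $v=\log\chi$. Substituting in \eqref{defq} and using \eqref{hesslx}, all terms involving $\dd\lambda$ or $g_0$ cancel, and
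\[
q=\left(\frac{(v')^2}{m}-v''\right)\dd\xi^2.
\]
This tensor is degenerate, which is the desired contradiction.
\end{proof}

\begin{lemma}\label{lem_pole}
Let $k=\pm1$. Let $P$ be holomorphic and nonvanishing near a point with $z=w$, and put $u=\zeta^{1-m}P$. If $K(q)=\kappa$ is constant, then $\kappa=m/(2m-1)$.
\end{lemma}

\begin{proof}
Up to a constant, $\log u=(1-m)\log y+\log P$. The Christoffel symbols of $g_0$ in the coordinates $(x,y)$ are $O(y^{-1})$, so the terms of \eqref{defq} which contain $\log P$ are $O(y^{-1})$. By \eqref{power}, the tensor $\bar q=y^2q$ is holomorphic, and
\[
\bar q=-(2m-1)\left(\dd x^2+\frac1m\,\dd y^2\right)\quad\text{on }y=0.
\]
Now let $y\to0$ in the identity $K(q)=y^2K(\bar q)+y\Delta_{\bar q}y-|\dd y|^2_{\bar q}$.
\end{proof}

\begin{lemma}\label{lem_unit}
If $u=\zeta^mA(z)B(w)$ is a nonvanishing solution of \eqref{helm}, then $\det q\equiv0$.
\end{lemma}

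\begin{proof}
If $k=0$, then $A'B'=0$. So $u$ depends on only one of the coordinates, and $q$ is a multiple of $\dd z^2$ or of $\dd w^2$.

If $k=\pm1$, put $\alpha_1=A'/A$ and $\alpha_2=B'/B$. Equation \eqref{helm} becomes $(z-w)\alpha_1\alpha_2=m(\alpha_1-\alpha_2)$. If one of $\alpha_1,\alpha_2$ vanishes identically, then so does the other, and $u$ is a constant multiple of $(z-w)^m$. Otherwise $z+m/\alpha_1=w+m/\alpha_2$, so both sides equal a constant $z_0$. Then $u$ is a constant multiple of
\[
\left(\frac{1}{w-z_0}-\frac{1}{z-z_0}\right)^m,
\]
and a M\"obius transformation reduces this case to the previous one. In both cases \eqref{power} with $j=m$ gives $q=0$.
\end{proof}

\subsection{Producing a zero or a pole}

The solution given by Proposition \ref{prop_base} is only a germ, and it has neither zeros nor poles. To use the preceding lemmas, we place it in an algebraic family of solutions. We rely on Rosenlicht's lemma \cite{ros}: \emph{if $U$ and $V$ are irreducible complex algebraic varieties, then every nowhere vanishing regular function on $U\times V$ is the product of a regular function on $U$ and a regular function on $V$.}

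\begin{proof}[{\bf Proof of Theorem \ref{thm_pull}}]
Let $u$ be given by Proposition \ref{prop_base}, extended to a small bidisc, and suppose that $\kappa$ is none of the values in \eqref{exceptional}. By Lemma \ref{lem_sep},
\[
P=\sum_{i=1}^{d}A_i(z)B_i(w).
\]
Take $d\geq1$ minimal. Then the $A_i$ are linearly independent, and so are the $B_i$. Hence neither of the two Wronskians vanishes identically.

Call \emph{jet polynomial} a polynomial in $z$, $w$ and the derivatives of $P$ of order at most four. Clearing powers of $\zeta$ and $P$ from the denominator of $\det q$ gives a jet polynomial $D$. Where $\zeta PD\neq0$, the equation $K(q)=\kappa$ is equivalent to the vanishing of a jet polynomial $\mathcal E$. Our function $P$ satisfies
\begin{equation}\label{system}
\text{equation \eqref{epd}},\qquad \mathcal E\equiv0,\qquad D\not\equiv0.
\end{equation}

\emph{Step 1: an algebraic family of solutions.} Let $L=d+4$. Let $\mathcal K$ be the field of meromorphic functions of $z$ generated over $\mathbb C$ by $z$ and the derivatives $A_i^{(l)}$ with $l\leq L$. Let $\mathcal K'$ be the subfield generated by $z$ and those with $l<L$. Differentiation is a derivation $\mathcal K'\to\mathcal K$. Since the characteristic is zero, it extends to a derivation $\partial_z$ of $\mathcal K$. The extension need not agree with differentiation outside $\mathcal K'$, and this will not matter.

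Choose a smooth irreducible affine variety $U$ with function field $\mathcal K$. After shrinking $U$, we may assume that the generators of $\mathcal K$ are regular functions, that $\partial_z$ is a regular vector field, and that the Wronskian of the $A_i$ has no zeros on $U$. Construct $V$ and $\partial_w$ from the $B_i$ in the same way. We now regard $P=\sum A_iB_i$ as a regular function on $U\times V$.

The natural homomorphism from $\mathbb C[U]\otimes\mathbb C[V]$ to the meromorphic functions on the bidisc is injective, because its two factors consist of functions of different variables. For $j,l\leq L$, it sends $\partial_z^j\partial_w^lP$ to the corresponding derivative of the original $P$. Therefore \eqref{system} holds on $U\times V$.

The vector fields $\partial_z$ and $\partial_w$ commute, and they satisfy $\partial_zz=\partial_ww=1$ and $\partial_zw=\partial_wz=0$. So through every point of $U\times V$ there is a local integral surface, or \emph{leaf}, on which $(z,w)$ are holomorphic coordinates. On each leaf, $u=\zeta^{1-m}P$ solves \eqref{helm} where $\zeta\neq0$. Where $\zeta PD\neq0$, the associated tensor $q$ is nondegenerate and has curvature $\kappa$.

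\emph{Step 2: the divisor of $\zeta P$ is transverse to the leaves.} Let $Z$ be an irreducible component of $\{\zeta P=0\}$. Near a generic point of $Z$, let $s$ be a reduced defining function of $Z$. There, each of $\zeta$, $P$ and $D$ is a power of $s$ times a nonvanishing function.

We claim that $\partial_zs$ does not vanish identically on $Z$. Otherwise $\partial_z$ is tangent to $Z$, and all $z$-derivatives of a function vanishing on $Z$ also vanish on $Z$. If $\zeta=0$ on $Z$, this contradicts $\partial_z\zeta=1$. If $P=0$ on $Z$, it gives
\[
\sum_{i=1}^dA_i^{(l)}B_i=0\quad\text{on }Z,\qquad 0\leq l<d.
\]
The Wronskian of the $A_i$ has no zeros, so all the $B_i$ vanish on $Z$. This is impossible, since the Wronskian of the $B_i$ has no zeros either. The claim follows, and the same argument applies to $\partial_ws$.

Thus $s_zs_w\neq0$ at a generic point of $Z$. On the leaf through such a point, $D$ does not vanish identically.

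\emph{Step 3: the order of $P$ along $Z$.} Let $e\geq0$ be this order. Suppose first that $\zeta$ does not vanish identically on $Z$, so that $e\geq1$. The terms of order $s^{e-2}$ in \eqref{epd} give $e(e-1)s_zs_w=0$, and hence $e=1$. Lemma \ref{lem_zero}, applied on the leaf through a generic point of $Z$, yields $\kappa\in\{0,-1/(4c)\}$. These values have been excluded.

Therefore $k=\pm1$ and $Z\subset\{\zeta=0\}$, and we may take $s=\zeta$. The terms of order $\zeta^{e-1}$ in \eqref{epd} give $e(2m-1-e)=0$. If $e=0$, then Lemma \ref{lem_pole} yields $\kappa=m/(2m-1)$, which has also been excluded. Hence $e=2m-1$.

\emph{Step 4: conclusion.} By Step 3, the rational function $P/\zeta^{2m-1}$ has trivial divisor on the smooth variety $U\times V$. This includes the case $k=0$, where no component $Z$ can exist. The function is therefore regular and nowhere zero. By Rosenlicht's lemma, it is the product of a function on $U$ and a function on $V$.

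On the leaf through a point where $\zeta PD\neq0$, we thus have $u=\zeta^mA(z)B(w)$. Lemma \ref{lem_unit} gives $\det q\equiv0$ on that leaf, which contradicts $D\neq0$.
\end{proof}

\section{Locally conformally flat electrovacuum spaces}\label{sec_ev}

We return to the real setting. Let $(M^n,g,f,\psi)$ be a locally conformally flat electrovacuum space, and let $\hat g=f^{2/m}g$.

\begin{proof}[{\bf Proof of Theorem \ref{thm_dep}}]
The metric $\hat g$ is locally conformally flat. By Lemma \ref{lem_red}, its Ricci tensor is the pull-back by $\varphi=(f,\psi)$ of a metric of constant curvature $-1/c$. This number is none of $0$, $m/(2m-1)$ and $-1/(4c)$. By Theorem \ref{thm_pull}, the map $\varphi$ has rank at most one at every point.
\end{proof}

Once the functional dependence is known, the integration of the equations follows familiar lines (compare \cite{all,gv,lz}). We include it for completeness.

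\begin{proof}[{\bf Proof of Theorem \ref{thm_class}}]
By Theorem \ref{thm_dep}, near $p$ we have $\dd\psi=fv(f)\,\dd f$ for some function $v$ of one variable. Equations \eqref{ev2} give $v'+C^2fv^3=0$. So either $v\equiv0$, or $v^{-2}=C^2(f^2+b)$ for a constant $b$. By \eqref{richat},
\[
\Ric_{\hat g}=c\,\vartheta(f)\,\frac{\dd f^2}{f^2},\qquad\text{where}\quad\vartheta=1\quad\text{or}\quad\vartheta=\frac{b}{f^2+b},
\]
respectively. In particular, $\vartheta$ vanishes either identically or nowhere.

Suppose that $\vartheta\equiv0$. Then $C\,\dd\psi=\pm\dd f$. The metric $\hat g$ is Ricci-flat and locally conformally flat, hence flat. Moreover, by \eqref{ev2},
\begin{equation}\label{harm}
f^{1+2/m}\,\Delta_{\hat g}\left(\frac1f\right)=-\operatorname{div}\left(\frac{\nabla f}{f}\right)=\frac{|\nabla f|^2-C^2|\nabla\psi|^2}{f^2},
\end{equation}
and the right-hand side vanishes. This is item \ref{it_mp}.

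Suppose now that $\vartheta$ has no zeros. Lemma \ref{lem_warp}, with $d=1$ and $\varphi=f$, shows that $\hat g$ is a warped product whose fibers are the level sets of $f$. The same is then true of $g$. By Lemma \ref{lem_prod},
\[
g=\dd s^2+r(s)^2g_k,\qquad f=f(s),\qquad \psi=\psi(s),\qquad k\in\{-1,0,1\}.
\]
Evaluating \eqref{ev1} on $(\partial_s,\partial_s)$ and using \eqref{ev2}, we get
\[
-(n-1)\frac{r''}{r}=\frac{f''-\Delta f}{f}=-(n-1)\frac{r'f'}{rf}.
\]
Hence $r'/f$ is constant. The second equation in \eqref{ev2} and the trace of \eqref{ev1} give, for some constant $Q$,
\begin{equation}\label{scal}
\frac{C\psi'}{f}=-\frac{mQ}{r^{m+1}},\qquad\qquad -\frac{2r''}{r}+\frac{m(k-(r')^2)}{r^2}=\frac{R}{n-1}=\frac{2(\psi')^2}{(n-1)f^2}=\frac{mQ^2}{r^{2m+2}}.
\end{equation}

If $r'/f\neq0$, we may arrange that $r'=f$ by rescaling $(f,\psi)$ and, if necessary, reversing $s$. Taking $r$ as a coordinate, \eqref{scal} becomes
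\[
C\frac{\dd\psi}{\dd r}=-\frac{mQ}{r^{m+1}},\qquad\qquad \frac{\dd}{\dd r}\Big(r^m(k-f^2)\Big)=\frac{mQ^2}{r^{m+1}}.
\]
Integration gives item \ref{it_rn}.

If $r\equiv r_0$, then \eqref{scal} gives $k=Q^2/r_0^{2m}$. Thus $k\in\{0,1\}$ and $C\psi'=\pm kmf/r_0$. The first equation in \eqref{ev2} now reads $f''=km^2f/r_0^2$, and item \ref{it_br} follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor_mp}}]
By Theorem \ref{thm_dep} and \eqref{richat}, the tensor $\Ric_{\hat g}$ has rank at most one at every point. Its trace is zero, so it vanishes, and $\hat g$ is flat. The trace of \eqref{richat} gives $|\nabla f|^2=C^2|\nabla\psi|^2$. Identity \eqref{harm}, which holds on any electrovacuum space, then shows that $1/f$ is harmonic for $\hat g$.
\end{proof}

\end{document}
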